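\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem*{conv}{Convention}
\newtheorem*{ackn*}{Acknowledgement}

\numberwithin{equation}{section}

\newcommand\act{\mathbin{\scriptscriptstyle\bullet}}
\newcommand\CLD{\mathcal{LD}^{\scriptscriptstyle+}}
\newcommand\CLDm{\mathcal{LD}^{\scriptscriptstyle+}_0}
\newcommand\MLD{\mathrm{LD}^{\scriptscriptstyle+}}
\newcommand\GLD{G_{\mathrm{LD}}}
\newcommand\col{\mathrm{col}}
\newcommand\dive{\preccurlyeq}
\newcommand\ea{\epsilon}
\newcommand\lcm{\mathrm{lcm}}
\newcommand\op{\star}
\newcommand\sh{\mathrm{sh}}
\newcommand\tr[2]{\,{}^{#1}\!#2}

\begin{document}

\title{The Embedding Conjecture for self-distributivity}
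\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Dehornoy's Embedding Conjecture: the monoid that describes expansions
under the law $x(yz)=(xy)(xz)$ is right-cancellative and embeds in a group.
Consequently, the expansions of every term form a lattice, and the category of
unlabelled expansions is left-Garside. The proof recognizes the left-divisors
of an element from its action on marked terms. We also disprove two stronger
statements. The left-Garside category of self-distributivity is not regular,
and two equivalent terms need not have a least common expansion.
\end{abstract}

\maketitle

An \emph{LD-expansion} of a term is obtained by repeatedly applying the left
self-distributivity law
\begin{equation}
\tag{LD} x(yz)=(xy)(xz)
\end{equation}
from left to right. Recording the positions at which the law is applied leads
to a monoid~$\MLD$, introduced by Dehornoy~\cite{Dfb, Dgd}, which acts
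partially on terms and has the positive braid monoid as a quotient.
Left-divisibility in~$\MLD$ is well understood. The monoid is
left-cancellative, it has least common right-multiples, and, by the first main
theorem of~\cite{Dht}, the category~$\CLD$ associated with its action is
left-Garside.

The \emph{Embedding Conjecture} \cite[Chapter~IX]{Dgd} asserts that $\MLD$ is
also right-cancellative. Equivalently, $\MLD$ embeds in a group; equivalently
again, any two ways of expanding one term into another are connected by the
defining relations of~$\MLD$. Special cases are known. In particular, a simple
element of~$\MLD$ is determined by its action
\cite[Proposition~IX.6.6]{Dgd}; see also~\cite{Dgg}. The second main theorem
of~\cite{Dht} derives the full conjecture from the hypothesis that $\CLD$ is
\emph{regular}, meaning that its Garside functor preserves normal pairs.
Regularity is conjectured there, and a program for proving it is proposed.
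Another account of the problem appears in \cite[Chapter~XI]{DDGKM}. To our
knowledge, both conjectures have remained open.

In this paper we remove the hypothesis:
\begin{quote}
\emph{The Embedding Conjecture is true}
\end{quote}
(Theorem~\ref{T:Embedding}). It follows that the left-Garside structure
of~\cite{Dht} belongs to the expansion relation itself, with no need to record
positions. This answers Question~4.9 of~\cite{Dht}:
\begin{quote}
\emph{The category of unlabelled LD-expansions is left-Garside, and the
LD-expansions of every term form a lattice}
\end{quote}
(Theorem~\ref{T:Lattice}).

Our proof does not follow the program of~\cite{Dht}, and in fact that program
cannot be completed:
\begin{quote}
\emph{The category~$\CLD$ is not regular}
\end{quote}
(Theorem~\ref{T:Regular}). Finally, one may ask whether the lattice property
extends from the expansions of a term to its whole LD-equivalence class. This
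question is studied in~\cite{Dgf}, and the introduction of~\cite{Dht}
informally describes the Embedding Conjecture in such terms. The two statements
turn out to be different:
\begin{quote}
\emph{There exist two LD-equivalent terms with no least common LD-expansion}
\end{quote}
(Theorem~\ref{T:Class}).

The idea of the main proof is as follows. Expanding $A(BC)$ into $(AB)(AC)$
creates a subterm that contains~$A$ and ends with the last leaf of~$B$. We
attach to that leaf a \emph{mark}, which requires such a subterm to appear.
Marks are carried along all expansions, and they are duplicated with the leaves
that bear them. We show that an element of~$\MLD$ is left-divisible by a given
generator exactly when, after it has acted, \emph{every} copy of the
corresponding requirement is met. As the action on marked terms is injective,
right-cancellation follows.

\begin{ackn*}
Several ingredients are due to Dehornoy. The colours of
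Section~\ref{S:Colours} are the values of his cuts of a term, and covering and
heirs are adapted from his notions for addresses \cite{Dgd, Dgf}. The rule of
Section~\ref{S:Labelled} is a variant of the usual colouring of braids by
LD-systems. The argument of Section~\ref{S:End}, which passes from
right-cancellation to the other forms of the conjecture, is his as well
\cite{Dfb, Dgd}, and is included for completeness. The new ingredients in the
proof are the marks and the criterion of Proposition~\ref{P:Criterion}.
\end{ackn*}

There are four sections. Section~\ref{S:LD} fixes the notation and states the
known results we rely on. Section~\ref{S:Marked} constructs the action on
marked terms. The Embedding Conjecture is proved in Section~\ref{S:Main}, and
the two counter-examples are given in Section~\ref{S:Counter}.

\section{Self-distributivity}
\label{S:LD}

We mostly keep the notation of~\cite{Dht}. Numbered references to that paper
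are to its arXiv version of October~2008.

\subsection{Terms and LD-expansions}

A \emph{term} is a finite rooted binary tree whose leaves carry variables. The
term with left subterm~$t_0$ and right subterm~$t_1$ is written $t_0t_1$, and
$|t|$ is the number of leaves of~$t$. Nodes are specified by \emph{addresses},
which are words in~$0$ (left) and~$1$ (right), the root having the empty
address~$\ea$. Two addresses are \emph{parallel} if neither is a prefix of the
other. We identify a leaf with its address, and we call the rightmost leaf of a
subterm its \emph{last} leaf.

If the subterm of~$t$ at~$\alpha$ has the form $A(BC)$, then $t\act D_\alpha$
denotes the result of replacing it with $(AB)(AC)$. Otherwise, $t\act D_\alpha$
is undefined. Words in the letters~$D_\alpha$ act from left to right, and the
terms so obtained from~$t$, including~$t$, are its \emph{LD-expansions}. Every
letter increases the number of leaves, so LD-expansion is a partial ordering of
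terms. The equivalence relation it generates is \emph{LD-equivalence}.

\subsection{The monoid~$\MLD$}

\begin{defi}
We denote by~$\MLD$ the monoid, and by~$\GLD$ the group, generated by all
letters~$D_\alpha$ subject to the relations
\begin{align}
D_{\alpha0\beta}\,D_{\alpha1\gamma}&=D_{\alpha1\gamma}\,D_{\alpha0\beta},
\label{R1}\\
D_{\alpha0\beta}\,D_\alpha&=D_\alpha\,D_{\alpha00\beta}\,D_{\alpha10\beta},
\label{R2}\\
D_{\alpha10\beta}\,D_\alpha&=D_\alpha\,D_{\alpha01\beta},
\label{R3}\\
D_{\alpha11\beta}\,D_\alpha&=D_\alpha\,D_{\alpha11\beta},
\label{R4}\\
D_\alpha\,D_{\alpha1}\,D_\alpha&=D_{\alpha1}\,D_\alpha\,D_{\alpha1}\,D_{\alpha0},
\label{R5}
\end{align}
where $\alpha,\beta,\gamma$ range over all addresses.
\end{defi}

For $a,b$ in~$\MLD$, we write $a\dive b$, and say that $a$
\emph{left-divides}~$b$, if $b=ac$ holds for some~$c$ in~$\MLD$. Greatest lower
bounds and least upper bounds for~$\dive$ are called left-gcd's and
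right-lcm's.

\begin{prop}[{\cite[Propositions~5.5 and~6.3, Corollary~2.12]{Dht}}]
\label{P:Known}
\leavevmode

$(i)$ The two sides of each defining relation act on the same terms, with the
same result, so $\MLD$ acts partially on terms. Every element of~$\MLD$ acts on
at least one term.

$(ii)$ The monoid~$\MLD$ is left-cancellative, and any two of its elements have
a left-gcd and a right-lcm. If $t\act a$ and $t\act b$ are defined, then so is
$t\act\lcm(a,b)$.
\end{prop}

The categories $\CLD$ and $\CLDm$ both have terms as objects. The morphisms
of~$\CLD$ are the triples $(t,a,t\act a)$ with $a$ in~$\MLD$. Those of~$\CLDm$
are the pairs $(t,t')$ such that $t'$ is an LD-expansion of~$t$. Theorem~6.1
of~\cite{Dht} says that $\CLD$ is a left-Garside category, for a certain map
$t\mapsto(t,\Delta_t,\phi(t))$. The elements~$\Delta_t$ will be needed in
Section~\ref{S:Regular} only.

\subsection{Acyclicity}

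Throughout, $(S,\op)$ is the free LD-system on one generator~$e$. We denote
by~$\sqsubset$ the least transitive relation on~$S$ such that
$p\sqsubset p\op q$ holds for all~$p,q$, and by~$\sqsubseteq$ its reflexive
closure. The LD-law gives
\begin{equation}
\label{E:Monotone}
p\sqsubset q\quad\text{implies}\quad k\op p\sqsubset k\op q.
\end{equation}

\begin{prop}[\cite{Dfb}]
\label{P:Acyclic}
The relation~$\sqsubset$ is irreflexive, hence it is a strict ordering.
\end{prop}

This result needs no set-theoretical assumption. Laver~\cite{Lav} had earlier
derived it from a large cardinal axiom, and Larue~\cite{Lar} gave a short
proof.

\section{Marked terms}
\label{S:Marked}

We now lift the action of~$\MLD$ to terms whose leaves carry additional data,
and establish a monotonicity property of the lifted action.

\subsection{Decorated terms}
\label{S:Labelled}

A \emph{decorated term} is a term in which each leaf is given an element
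of~$S$, called its \emph{colour}, and a subset of~$S$. For such a term~$A$, we
denote by~$\kappa(A)$ the colour of its last leaf. For $k$ in~$S$, we denote
by~$\tr kA$ the decorated term obtained by applying $p\mapsto k\op p$ to all
colours and all subsets in~$A$. Then we have
\begin{equation}
\label{E:Translate}
\kappa(\tr kA)=k\op\kappa(A),\qquad
\tr k{(\tr qA)}=\tr{k\op q}{(\tr kA)},
\end{equation}
the second equality being the LD-law in~$S$.

\begin{defi}
If the subterm at~$\alpha$ of a decorated term~$T$ is $A(BC)$, then
$T\act D_\alpha$ is obtained by the replacement
\begin{equation}
\label{E:Rule}
A(BC)\ \longmapsto\ (AB)(\tr qA\,C),\qquad\text{with } q=\kappa(B).
\end{equation}
Nothing is changed outside this subterm.
\end{defi}

\begin{lemm}
\label{L:Action}
Rule~\eqref{E:Rule} induces a partial action of~$\MLD$ on decorated terms.
Moreover, $T\act a=T'\act a$ implies $T=T'$.
\end{lemm}

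\begin{proof}
Whether a word acts on~$T$ depends on the underlying term only. By
\eqref{E:Translate} and~\eqref{E:Rule}, whenever $T\act D_\beta$ is defined, we
have
\begin{equation}
\label{E:Equivariant}
(\tr kT)\act D_\beta=\tr k{(T\act D_\beta)},\qquad
\kappa(T\act D_\beta)=\kappa(T).
\end{equation}
Relations \eqref{R1} and~\eqref{R4} are respected because the rule is local and
the subterm~$C$ in~\eqref{E:Rule} has no influence on the other factors.
Relation~\eqref{R2} follows from the first equality in~\eqref{E:Equivariant},
and \eqref{R3} from the second.

For~\eqref{R5}, let the subterm at~$\alpha$ be $A(B(CE))$, and put
$q=\kappa(B)$ and $r=\kappa(C)$. The left-hand side successively gives
\begin{equation}
\label{E:Left}
\begin{aligned}
A(B(CE))
&\xrightarrow{\ D_\alpha\ }(AB)\,\big(\tr qA\,(CE)\big)\\
&\xrightarrow{\ D_{\alpha1}\ }(AB)\,\big((\tr qA\,C)(\tr r{(\tr qA)}\,E)\big)\\
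&\xrightarrow{\ D_\alpha\ }\big((AB)(\tr qA\,C)\big)\,
  \big((\tr rA\tr rB)(\tr r{(\tr qA)}\,E)\big),
\end{aligned}
\end{equation}
and the right-hand side gives
\begin{equation}
\label{E:Right}
\begin{aligned}
A(B(CE))
&\xrightarrow{\ D_{\alpha1}\ }A\,\big((BC)(\tr rB\,E)\big)\\
&\xrightarrow{\ D_\alpha\ }\big(A(BC)\big)\,\big(\tr rA\,(\tr rB\,E)\big)\\
&\xrightarrow{\ D_{\alpha1}\ }\big(A(BC)\big)\,
  \big((\tr rA\tr rB)(\tr{r\op q}{(\tr rA)}\,E)\big)\\
&\xrightarrow{\ D_{\alpha0}\ }\big((AB)(\tr qA\,C)\big)\,
  \big((\tr rA\tr rB)(\tr{r\op q}{(\tr rA)}\,E)\big).
\end{aligned}
\end{equation}
The results agree by~\eqref{E:Translate}.

Finally, the decorated terms $A,B,C$ of~\eqref{E:Rule} can be read in
$T\act D_\alpha$ at the addresses $\alpha00$, $\alpha01$, $\alpha11$. So every
generator, and therefore every element, acts injectively.
\end{proof}

\subsection{The canonical colouring}
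\label{S:Colours}

For a term~$t$, let $\overline t$ be its value in~$S$ when every variable is
sent to~$e$. We define a decorated version~$\widehat t$ of~$t$, in which all
subsets are empty, as follows. A variable receives the colour~$e$ and, for
$t=t_0t_1$, we put
$$\widehat t=\widehat{t_0}\ \tr p{\,\widehat{t_1}},
\qquad\text{with }p=\overline{t_0}.$$
An induction gives $\kappa(\widehat t\,)=\overline t$. The colour of a leaf~$u$
in~$\widehat t$ is denoted by~$\col_t(u)$.

\begin{lemm}
\label{L:Colours}
$(i)$ If $u$ lies strictly to the left of~$v$ in~$t$, then
$\col_t(u)\sqsubset\col_t(v)$ holds.

$(ii)$ If $t\act a$ is defined, we have $\widehat t\act a=\widehat{t\act a}$.
\end{lemm}

\begin{proof}
$(i)$ Use induction on $t=t_0t_1$, and put $p=\overline{t_0}$. The colours in
the left subterm increase and end with~$p$. Those in the right subterm increase
by~\eqref{E:Monotone}, and they exceed~$p$ since they have the form $p\op q$.

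$(ii)$ We may assume $a=D_\alpha$, and use induction on the length of~$\alpha$.
For $\alpha=\ea$, write $t=t_1(t_2t_3)$, $p=\overline{t_1}$, and
$q=\overline{t_2}$. The last colour of $\tr p{\,\widehat{t_2}}$ is $p\op q$, so
we have
$$\widehat t\act D_\ea=
\big(\widehat{t_1}\tr p{\,\widehat{t_2}}\big)
\big(\tr{p\op q}{\,\widehat{t_1}}\tr p{(\tr q{\,\widehat{t_3}})}\big)
=\big(\widehat{t_1}\tr p{\,\widehat{t_2}}\big)
\tr{p\op q}{\big(\widehat{t_1}\tr p{\,\widehat{t_3}}\big)}
=\widehat{t\act D_\ea}.$$
For $\alpha=0\beta$, apply the induction hypothesis to the left subterm, whose
value in~$S$ is not changed by an expansion. For $\alpha=1\beta$, apply it to
the right subterm and use~\eqref{E:Equivariant}.
\end{proof}

\begin{conv}
From now on, every term is given its canonical colouring, and its subterms are
displayed with the colours they have in the whole term.
\end{conv}

\subsection{Marks and their heirs}

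A \emph{mark} on a term~$t$ is a pair $\mu=(u,p)$, where $u$ is a leaf of~$t$
and $p$ belongs to~$S$. We encode it by the decorated term~$t[\mu]$ obtained
from~$\widehat t$ by giving~$u$ the subset~$\{p\}$.

\begin{defi}
Assume that $t\act a$ is defined and $\mu$ is a mark on~$t$. The \emph{heirs}
of~$\mu$ under~$a$ are the marks $(v,q)$ on $t\act a$ such that $q$ belongs to
the subset attached to~$v$ in $t[\mu]\act a$.
\end{defi}

By Lemma~\ref{L:Action}, heirs depend on the element~$a$ only, and not on a
word that represents it. Subsets are transformed elementwise, and the colouring
remains canonical by Lemma~\ref{L:Colours}$(ii)$. Hence the heirs under~$ab$
are the heirs under~$b$ of the heirs under~$a$.

Let us describe one step. Assume that the subterm of~$t$ at~$\alpha$ is
$A(BC)$, and put $k=\kappa(B)$. Each leaf~$u$ of~$t$ has an \emph{image}~$u'$
in $t\act D_\alpha$, given by
$$(\alpha0\gamma)'=\alpha00\gamma,\qquad(\alpha10\gamma)'=\alpha01\gamma,
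\qquad u'=u\ \text{ otherwise}.$$
A leaf $u=\alpha0\gamma$ of~$A$ also has a \emph{copy} $u''=\alpha10\gamma$.
The colour of~$u'$ is $\col_t(u)$, and that of~$u''$ is $k\op\col_t(u)$. The
heirs of $(u,p)$ under~$D_\alpha$ are
\begin{equation}
\label{E:Heirs}
(u',p),\quad\text{and also}\quad(u'',k\op p)\ \text{ if $u$ has a copy}.
\end{equation}

\subsection{Covering}

We say that a leaf~$v$ \emph{covers} a leaf~$u$ in~$t$ if $u$ lies in a subterm
whose last leaf is~$v$. In particular, every leaf covers itself. Covering is
transitive, because two subterms that share a leaf are nested.

\begin{lemm}
\label{L:Cover}
Assume that $v$ covers~$u$ in~$t$ and $t\act D_\alpha$ is defined. Then $v'$
covers~$u'$. If $v$ has a copy, then so does~$u$, and $v''$ covers~$u''$.
\end{lemm}

\begin{proof}
Write $v=\beta1^n$, where $\beta$ is empty or ends with~$0$. The leaves covered
by~$v$ are those below~$\beta$. If $\beta$ is a prefix of~$\alpha$, or is
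parallel to~$\alpha$, then $u'$ still lies below~$\beta$, and $v'$ is the last
leaf there. Otherwise, as $\beta\neq\alpha1$, the address~$\beta$ begins with
$\alpha0$, $\alpha10$, or~$\alpha11$, and the subterm at~$\beta$ is moved as a
block. This proves the first assertion. If $v$ has a copy, then $\alpha0$ is a
prefix of~$\beta1^n$, hence of~$\beta$, and the whole subterm at~$\beta$ is
copied.
\end{proof}

\begin{defi}
$(i)$ A mark $(v,p)$ on~$t$ is \emph{met} if $v$ covers some leaf~$u$
satisfying $\col_t(u)\sqsubseteq p$.

$(ii)$ Assume that $t\act a$ is defined. We say that $a$ \emph{fulfils} a
mark~$\mu$ on~$t$ if all heirs of~$\mu$ under~$a$ are met.

$(iii)$ A mark $(v,q)$ is \emph{weaker} than a mark $(u,p)$ on the same term if
$v$ covers~$u$ and $p\sqsubseteq q$ holds. The two marks are allowed to be
equal.
\end{defi}

\begin{lemm}
\label{L:Fulfil}
Assume that $t\act a$ is defined and $\mu$ is a mark on~$t$.

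$(i)$ For $a=bc$, the element~$a$ fulfils~$\mu$ if and only if $c$ fulfils
every heir of~$\mu$ under~$b$.

$(ii)$ If $a$ fulfils~$\mu$, it fulfils every mark weaker than~$\mu$.

$(iii)$ If $\mu$ is met, then $a$ fulfils~$\mu$.
\end{lemm}

\begin{proof}
Point~$(i)$ follows from the description of heirs under a product.

$(ii)$ Let $\nu$ be weaker than~$\mu$. By \eqref{E:Heirs}, \eqref{E:Monotone},
and Lemma~\ref{L:Cover}, every heir of~$\nu$ under a generator is weaker than
some heir of~$\mu$ under that generator. By induction, the same is true
under~$a$. Now a mark that is weaker than a met mark is met, since covering
and~$\sqsubseteq$ are transitive.

$(iii)$ A mark of the form $(u,\col_t(u))$ is met and, by~\eqref{E:Heirs}, all
its heirs again consist of a leaf and its colour. So $a$ fulfils it. By
definition, every met mark is weaker than a mark of this form, and
$(ii)$ applies.
\end{proof}

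\section{The main results}
\label{S:Main}

This section contains the proofs of the following two theorems.

\begin{thrm}
\label{T:Embedding}
The Embedding Conjecture is true. More precisely:

$(i)$ The monoid~$\MLD$ is cancellative. It embeds in~$\GLD$, which is its
group of right fractions.

$(ii)$ If $a,b$ belong to~$\MLD$ and $t\act a=t\act b$ holds for at least one
term~$t$, then we have $a=b$.
\end{thrm}

\begin{thrm}
\label{T:Lattice}
The functor $(t,a,t')\mapsto(t,t')$ is an isomorphism of~$\CLD$ onto~$\CLDm$.
Hence $\CLDm$ is a left-Garside category, with left-Garside map
$t\mapsto(t,\phi(t))$. For every term~$t$, the LD-expansions of~$t$, ordered by
LD-expansion, form a lattice.
\end{thrm}

\subsection{Recognizing left-divisors}

Each possible expansion step is tested by one mark.

\begin{defi}
Assume that the subterm of~$t$ at~$\alpha$ is $A(BC)$. The \emph{test mark}
$\tau(t,\alpha)$ is the pair $(v,\kappa(A))$, where $v$ is the last leaf
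of~$B$.
\end{defi}

\begin{prop}
\label{P:Criterion}
Assume that $t\act a$ and $t\act D_\alpha$ are defined. Then $D_\alpha\dive a$
holds if and only if $a$ fulfils~$\tau(t,\alpha)$.
\end{prop}

\begin{proof}
Put $\tau=\tau(t,\alpha)$, and let $A(BC)$ be the subterm of~$t$ at~$\alpha$.
The only heir of~$\tau$ under~$D_\alpha$ consists of the last leaf of~$AB$ and
of~$\kappa(A)$. It is met, because this leaf covers the last leaf of~$A$. By
Lemma~\ref{L:Fulfil}$(i)$ and~$(iii)$, $D_\alpha\dive a$ implies that $a$
fulfils~$\tau$.

We prove the converse, for all $t,a,\alpha$ simultaneously, by induction on
$|t\act a|-|t|$. Assume that $a$ fulfils~$\tau$. In~$t$, the last leaf of~$B$
covers only the leaves of~$B$. By Lemma~\ref{L:Colours}$(i)$, each of their
colours~$q$ satisfies $\kappa(A)\sqsubset q$, and this excludes
$q\sqsubseteq\kappa(A)$ by Proposition~\ref{P:Acyclic}. So $\tau$ is not met,
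and $a$ is not~$1$. Choose~$\beta$ with $D_\beta\dive a$. The induction
hypothesis will be used in the following form.

\begin{claim}
Assume that $b\neq1$ left-divides~$a$, that $t\act bD_\delta$ is defined, and
that $\tau(t\act b,\delta)$ is weaker than some heir of~$\tau$ under~$b$. Then
$bD_\delta$ left-divides~$a$.
\end{claim}

Indeed, write $a=bc$. By Lemma~\ref{L:Fulfil}$(i)$ and~$(ii)$, the element~$c$
fulfils $\tau(t\act b,\delta)$. As we have $|t\act b|>|t|$, the induction
hypothesis applies to $t\act b$ and~$c$, and gives $D_\delta\dive c$.

If $\beta=\alpha$, we are done. Otherwise, we use the claim to
extend~$D_\beta$, one letter at a time, to one side of a defining relation
whose other side begins with~$D_\alpha$. There are five cases.

\smallskip
\emph{Case 1: $\beta$ is parallel to~$\alpha$, or begins with $\alpha0$,
$\alpha10$, or~$\alpha11$.} The subterm of $t\act D_\beta$ at~$\alpha$ has the
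form $A_1(B_1C_1)$, and the last leaves of $A_1$ and~$B_1$ are the images of
those of $A$ and~$B$. Hence $\tau(t\act D_\beta,\alpha)$ is an heir of~$\tau$,
and the claim gives $D_\beta D_\alpha\dive a$. By one of
\eqref{R1}--\eqref{R4}, we have $D_\alpha\dive D_\beta D_\alpha$.

\smallskip
\emph{Case 2: $\alpha=\beta10\gamma$ or $\alpha=\beta11\gamma$.} Put
$\delta=\beta01\gamma$ or $\delta=\beta11\gamma$, respectively. The subterm
at~$\alpha$ is moved by~$D_\beta$ to~$\delta$, with its colours unchanged. So
$\tau(t\act D_\beta,\delta)$ is an heir of~$\tau$, and we obtain
$D_\beta D_\delta\dive a$. By \eqref{R3} or~\eqref{R4}, this divisor equals
$D_\alpha D_\beta$.

\smallskip
\emph{Case 3: $\alpha=\beta0\gamma$.} After applying~$D_\beta$, we find $A(BC)$
at~$\beta00\gamma$ and $\tr kA\,(\tr kB\tr kC)$ at~$\beta10\gamma$, for
some~$k$. By~\eqref{E:Heirs}, the two heirs of~$\tau$ are the test marks at
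these two addresses. The claim first gives $D_\beta D_{\beta00\gamma}\dive a$.
The step $D_{\beta00\gamma}$ affects neither the subterm at~$\beta10\gamma$ nor
the mark it bears, so a second application gives
$D_\beta D_{\beta00\gamma}D_{\beta10\gamma}\dive a$. By~\eqref{R2}, this
divisor equals $D_\alpha D_\beta$.

\smallskip
In the last two cases, we change notation and write $A(B(CE))$ for the subterm
of~$t$ at the shorter of the two addresses $\alpha,\beta$. We put
$p=\kappa(A)$, $q=\kappa(B)$, and $r=\kappa(C)$.

\smallskip
\emph{Case 4: $\alpha=\beta1$.} Here $\tau$ consists of the last leaf of~$C$
and of~$q$. We follow~\eqref{E:Left} at the address~$\beta$. After~$D_\beta$,
the subterm is $(AB)(\tr qA\,(CE))$, so the test mark at~$\beta1$ consists of
the last leaf of~$C$ and of $q\op p$. Since $q\sqsubset q\op p$ holds, it is
weaker than the heir of~$\tau$, and we obtain $D_\beta D_{\beta1}\dive a$.

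After these two steps, the subterms at $\beta0$ and~$\beta10$ are $AB$ and
$\tr qA\,C$. So the test mark at~$\beta$ consists of the last leaf of~$C$ and
of $\kappa(AB)=q$. It is the heir of~$\tau$, and we obtain
$D_\beta D_{\beta1}D_\beta\dive a$. By~\eqref{R5}, $D_{\beta1}$
left-divides~$a$.

\smallskip
\emph{Case 5: $\beta=\alpha1$.} Here $\tau$ consists of the last leaf of~$B$
and of~$p$. We follow~\eqref{E:Right}. In each of its first three lines, $\tau$
has two heirs, namely
$$\mu_1=(\text{last leaf of }B,\ p),\qquad
\mu_2=(\text{last leaf of}\tr rB,\ r\op p).$$
In the first line, the test mark at~$\alpha$ consists of the last leaf of~$BC$
and of~$p$. This leaf covers the last leaf of~$B$, so the test mark is weaker
than~$\mu_1$, and we obtain $D_{\alpha1}D_\alpha\dive a$. In the second line,
the test mark at~$\alpha1$ is~$\mu_2$, whence
$D_{\alpha1}D_\alpha D_{\alpha1}\dive a$. In the third line, the test mark
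at~$\alpha0$ is~$\mu_1$, whence
$D_{\alpha1}D_\alpha D_{\alpha1}D_{\alpha0}\dive a$. By~\eqref{R5}, $D_\alpha$
left-divides~$a$.

\smallskip
These cases exhaust the relative positions of two distinct addresses, so the
induction is complete.
\end{proof}

\begin{exam}
It is essential to test all heirs. Take $t=x(x(xx))$ and $\alpha=\ea$, and use
the notation of Case~5. After $D_1D_\ea D_0$, the heir~$\mu_1$ is met and
$\mu_2$ is not. After $D_1D_\ea D_1$, the heir~$\mu_2$ is met and $\mu_1$ is
not. So neither element is left-divisible by~$D_\ea$. Both heirs are met after
$D_1D_\ea D_1D_0$, which equals $D_\ea D_1D_\ea$.
\end{exam}

\subsection{Right-cancellation}

\begin{prop}
\label{P:Cancel}
The monoid~$\MLD$ is right-cancellative.
\end{prop}

\begin{proof}
Assume $ac=bc$, and let $t$ be a term on which this element acts. By
injectivity of the action of~$c$, we have $t\act a=t\act b$. We prove $a=b$ by
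induction on $|t\act a|-|t|$. If this number is zero, we have $a=b=1$.

Otherwise, write $a=D_\alpha a_1$ and put $\tau=\tau(t,\alpha)$. We have
$$(t[\tau]\act a)\act c=(t[\tau]\act b)\act c,$$
whence $t[\tau]\act a=t[\tau]\act b$ by Lemma~\ref{L:Action}. Thus $\tau$ has
the same heirs, on the same term, under $a$ and under~$b$. By
Proposition~\ref{P:Criterion}, $a$ fulfils~$\tau$. Hence so does~$b$ and, by
Proposition~\ref{P:Criterion} again, we have $b=D_\alpha b_1$ for some~$b_1$.
Left-cancellation gives $a_1c=b_1c$. The induction hypothesis, applied with the
term $t\act D_\alpha$, gives $a_1=b_1$, whence $a=b$.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:Embedding} and~\ref{T:Lattice}}
\label{S:End}

The equivalence of right-cancellation with the other forms of the conjecture is
known, see \cite[Section~IX.6]{Dgd} and \cite[Proposition~6.7]{Dht}. We recall
the argument we need.

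For an address~$\gamma$, let $\sh_\gamma$ be the endomorphism
$D_\alpha\mapsto D_{\gamma\alpha}$ of $\MLD$ or of~$\GLD$. For $g$ in~$\GLD$,
we abbreviate $\sh_\gamma(g)$ to~$g_\gamma$. Put
$f\wedge g=f\,g_1\,D_\ea\,f_1^{-1}$, and define a map~$\chi$ from terms
to~$\GLD$ by $\chi(x)=1$ for every variable~$x$, and
$\chi(tt')=\chi(t)\wedge\chi(t')$.

\begin{lemm}[\cite{Dfb}]
\label{L:Blueprint}
If $t\act a$ is defined, then $\chi(t\act a)=\chi(t)\,\sh_0(a)$ holds
in~$\GLD$.
\end{lemm}

\begin{proof}
By~\eqref{R4}, $D_\ea$ commutes with the image of~$\sh_{11}$. Expanding the
definition, we deduce
\begin{align*}
f\wedge(g\wedge h)&=f\,g_1\,h_{11}\cdot D_1D_\ea\cdot g_{11}^{-1}f_1^{-1},\\
(f\wedge g)\wedge(f\wedge h)
&=f\,g_1\,h_{11}\cdot D_\ea D_1D_\ea D_1^{-1}\cdot g_{11}^{-1}f_1^{-1}.
\end{align*}
By~\eqref{R1}, the images of $\sh_0$ and~$\sh_1$ commute. So \eqref{R5},
\eqref{R2}, and~\eqref{R3} respectively give
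\begin{gather*}
(f\wedge g)\wedge(f\wedge h)=(f\wedge(g\wedge h))\,D_0,\\
(fD_{0\gamma})\wedge g=(f\wedge g)\,D_{00\gamma},\qquad
f\wedge(gD_{0\gamma})=(f\wedge g)\,D_{01\gamma}.
\end{gather*}
An induction on the length of~$\alpha$ now yields
$\chi(t\act D_\alpha)=\chi(t)D_{0\alpha}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Embedding}]
By Propositions \ref{P:Known} and~\ref{P:Cancel}, the monoid~$\MLD$ is
cancellative and any two of its elements have a common right-multiple. So
$(i)$ follows from Ore's theorem \cite[Section~1.10]{ClP}.

Assume $t\act a=t\act b$. By Lemma~\ref{L:Blueprint}, $\sh_0(a)=\sh_0(b)$ holds
in~$\GLD$, hence in~$\MLD$ by~$(i)$. If all addresses on one side of a defining
relation begin with~$0$, that relation is the image under~$\sh_0$ of a defining
relation. Hence $\sh_0$ is injective on~$\MLD$, and we have $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Lattice}]
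The functor is the identity on objects. It is surjective on morphisms by
definition, and injective by Theorem~\ref{T:Embedding}$(ii)$. So it carries the
left-Garside structure of~$\CLD$ to~$\CLDm$.

Fix~$t$, and let $M_t$ be the set of elements of~$\MLD$ that act on~$t$. It is
closed under left-divisor and, by Proposition~\ref{P:Known}, under right-lcm.
So $(M_t,\dive)$ is a lattice. For $a,b$ in~$M_t$, the term $t\act b$ is an
LD-expansion of $t\act a$ if and only if $t\act ac=t\act b$ holds for some~$c$.
By Theorem~\ref{T:Embedding}$(ii)$, this is equivalent to $a\dive b$. Hence
$a\mapsto t\act a$ is an order isomorphism of~$M_t$ onto the set of
LD-expansions of~$t$.
\end{proof}

\section{Two counter-examples}
\label{S:Counter}

We conclude by showing that two natural strengthenings of the above results are
false. Both arguments use the following observation.

\begin{lemm}
\label{L:Rigid}
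Let $w$ be a word in the letters $D_\ea$ and~$D_1$ with no factor
$D_\ea D_1D_\ea$. Then no other word represents the same element of~$\MLD$. In
particular, the left-divisors of this element are represented by the prefixes
of~$w$.
\end{lemm}

\begin{proof}
Apart from $D_\ea D_1D_\ea$, every side of a defining relation contains a
letter different from $D_\ea$ and~$D_1$. So no relation applies to~$w$.
\end{proof}

\subsection{Regularity}
\label{S:Regular}

We first recall the relevant material from~\cite{Dht}. A morphism $f=(t,a,t')$
of~$\CLD$ is \emph{simple} if $a\dive\Delta_t$ holds. This is always the case
when $a$ is a generator. For simple~$f$, the morphism~$f^*$ is defined by
$ff^*=(t,\Delta_t,\phi(t))$. The map~$\phi$ extends to a functor, given by
\begin{equation}
\label{E:Phi}
\phi(t,a,t')=(\phi(t),\phi_t(a),\phi(t')),\qquad\text{with }
\Delta_t\,\phi_t(a)=a\,\Delta_{t'}.
\end{equation}
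It preserves simple morphisms and satisfies $\phi(f^*)=\phi(f)^*$
\cite[Lemmas~2.3--2.5 and~2.7]{Dht}. A composable pair $(f_1,f_2)$ of simple
morphisms is \emph{normal} if and only if $f_1^*$ and~$f_2$ have no nontrivial
common left-divisor \cite[Lemma~3.13]{Dht}. The category is \emph{regular} if
$\phi$ maps normal pairs to normal pairs.

We also use the homomorphism~$\pi$ of~$\MLD$ onto the positive braid monoid
that maps $D_{1^i}$ to~$\sigma_{i+1}$ and all other generators to~$1$. The
\emph{right-height} of a term is the length of its rightmost branch, and it is
invariant under LD-expansion. If $t$ has right-height~$3$, we have
$\pi(\Delta_t)=\sigma_1\sigma_2\sigma_1$ \cite[Proposition~5.14]{Dht}.

\begin{lemm}
\label{L:Gcd}
If $t$ has right-height~$3$, then $D_1$ left-divides both $\phi_t(D_\ea)$ and
$\phi_t(D_1D_\ea D_1)$.
\end{lemm}

\begin{proof}
Let $K$ be the submonoid generated by those~$D_\alpha$ for which $\alpha$
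contains a~$0$. We have $KD_{1^i}\subseteq D_{1^i}K$. Indeed,
$D_{1^j0\gamma}D_{1^i}$ lies in $D_{1^i}K$ by \eqref{R1}, \eqref{R2},
\eqref{R3}, or~\eqref{R4}, according as $j<i$, $j=i$, $j=i+1$, or $j\ge i+2$.
As the braid relations preserve length, every element with
image~$\sigma_{i+1}$ under~$\pi$ lies in $KD_{1^i}K$, hence in~$D_{1^i}K$.

Let $s$ be any term of right-height~$3$. Conjugation by
$\sigma_1\sigma_2\sigma_1$ exchanges $\sigma_1$ and~$\sigma_2$, so applying
$\pi$ to~\eqref{E:Phi} gives $\pi(\phi_s(D_\ea))=\sigma_2$ and
$\pi(\phi_s(D_1))=\sigma_1$. We deduce $\phi_s(D_\ea)\in D_1K$, which gives the
first assertion, and $\phi_s(D_1)\in D_\ea K$. As $\phi$ is a functor, we then
have
$$\phi_t(D_1D_\ea D_1)\in D_\ea K\,D_1K\,D_\ea K\subseteq D_\ea D_1D_\ea K,$$
and $D_1$ left-divides $D_\ea D_1D_\ea$ by~\eqref{R5}.
\end{proof}

By Lemma~\ref{L:Rigid}, the left-gcd of $D_\ea$ and $D_1D_\ea D_1$ is~$1$. So
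$\phi_t$ does not preserve left-gcd's, which is the property on which the
program of~\cite{Dht} is based. The same example disproves Conjecture~6.11
of~\cite{Dht}.

\begin{thrm}
\label{T:Regular}
The left-Garside category~$\CLD$ is not regular.
\end{thrm}

\begin{proof}
Let $t=x(x(xx))$. Then we have $\Delta_t=D_\ea D_1D_\ea$
\cite[Example~5.9]{Dht}. Put $t'=t\act D_\ea D_1$, and consider
$$f_1=(t,\ D_\ea D_1,\ t'),\qquad
f_2=(t',\ D_1D_\ea D_1,\ t'\act D_1D_\ea D_1).$$
The morphism~$f_1$ is simple, with $f_1^*=(t',D_\ea,\phi(t))$.

Next, $\lcm(D_\ea,D_1)$ left-divides $D_\ea D_1D_\ea$, so, by
left-cancellation, it has the form $D_\ea b$ with $b\dive D_1D_\ea$. By
Lemma~\ref{L:Rigid}, $b$ is one of $1$, $D_1$, $D_1D_\ea$, and the first two
values do not give a right-multiple of~$D_1$. So the lcm is $D_\ea D_1D_\ea$,
that is, $D_1D_\ea D_1D_0$. It left-divides~$\Delta_{t'}$, because $D_\ea$
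and~$D_1$ do. Hence $f_2$ is simple.

The left-gcd of $D_\ea$ and $D_1D_\ea D_1$ is trivial, so $(f_1,f_2)$ is
normal. By Lemma~\ref{L:Gcd} applied to~$t'$, the morphisms
$\phi(f_1)^*=\phi(f_1^*)$ and $\phi(f_2)$ have a nontrivial common
left-divisor. So $(\phi(f_1),\phi(f_2))$ is not normal.
\end{proof}

\subsection{LD-equivalence classes}

Any two LD-equivalent terms have a common LD-expansion
\cite[Proposition~4.5]{Dht}. By Theorem~\ref{T:Lattice}, they have a least one
whenever both are LD-expansions of some term. This assumption cannot be
dropped.

\begin{thrm}
\label{T:Class}
Let $x,y,z,w$ be variables, distinct or not, and write $[t_1,t_2,t_3]$ for
$t_1(t_2(t_3w))$. Then the terms
$$t=[x,\ y,\ z]\qquad\text{and}\qquad t'=[(xy)((xz)x),\ x(yz),\ xy]$$
are LD-equivalent, but they have no least common LD-expansion.
\end{thrm}

\begin{proof}
The generators $D_\ea$ and~$D_1$ map $[t_1,t_2,t_3]$ to $[t_1t_2,t_1,t_3]$ and
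to $[t_1,t_2t_3,t_2]$, respectively. We find
\begin{align*}
t\act D_1D_\ea D_1D_1D_\ea&=[(x(yz))((xy)x),\ x(yz),\ xy],\\
t\act D_\ea D_1D_1D_\ea D_1&=[(xy)((xz)x),\ (xy)(xz),\ xy],
\end{align*}
whence
\begin{equation}
\label{E:Two}
t\act D_1D_\ea D_1D_1D_\ea D_{00}=t'\act D_0,\qquad
t\act D_\ea D_1D_1D_\ea D_1=t'\act D_{10}.
\end{equation}
So $t'\act D_0$ and $t'\act D_{10}$ are common LD-expansions of $t$ and~$t'$,
which are therefore LD-equivalent.

Assume that a least common LD-expansion exists, and write it as $t'\act a$. By
Theorem~\ref{T:Embedding}$(ii)$, the element~$a$ left-divides both $D_0$
and~$D_{10}$. No relation applies to a word of length one, so we have $a=1$.
Thus $t'=t\act b$ holds for some~$b$ in~$\MLD$. Then \eqref{E:Two} and
Theorem~\ref{T:Embedding}$(ii)$ give
$$b\,D_{10}=D_\ea D_1D_1D_\ea D_1,$$
which contradicts Lemma~\ref{L:Rigid}.
\end{proof}

\end{document}
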